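\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
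\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The Shintani lifting over the whole eigencurve]{A global $p$-adic family of half-integral weight modular forms via Shintani cycles on the eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and tame level $N$, we construct one formal $q$-expansion $\Theta$ whose coefficients are rigid analytic on the entire eigencurve (pulled back along the squaring map on weights). Its value at every classical cuspidal point is the Shintani lift times a non-zero period. There is no bound on the slope and no condition on ramification over weight space. In particular we treat the critical points, where the lifting of an overconvergent eigensymbol always vanishes. We also determine, with multiplicities, the common zeros of the overconvergent Shintani cycles at all non-Eisenstein points.
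\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By Waldspurger's theorem \cite{Wa}, the Fourier coefficients of a half-integral weight eigenform are essentially square roots of twisted central $L$-values of its Shimura lift \cite{Shm}. This is a basic reason for putting such forms into $p$-adic families. Shintani \cite{Shn} constructed a lifting $f\mapsto\theta_{k,\chi}(f)$ from weight $2k+2$ to weight $k+\frac32$ whose coefficients are sums of cycle integrals of $f$. Stevens \cite{St} interpolated it along Hida families by means of $\Lambda$-adic modular symbols.

Park \cite[\S3.4]{Par} extended the theorem of Stevens to finite slope. He fixes a classical point $\kappa_0$ at which the eigencurve is unramified over weight space, and his proof also uses that the slope is small. He obtains a $q$-expansion over a small affinoid, whose value at a classical point $\kappa$ is a period $\Omega_\kappa$ times the Shintani lift, with $\Omega_{\kappa_0}\neq0$. The goal of this paper is to remove these restrictions. We show that a single $q$-expansion $\Theta$ over the whole eigencurve satisfies
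\[
\Theta(x)\,|\,T_p^{m-1}=\Omega_x\cdot\theta^*_{k,\chi}(f_x)\qquad\text{with}\quad\Omega_x\neq0
\]
at \emph{every} classical cuspidal point $x$. Here $f_x$ is the eigenform at $x$, its level is $Np^m$, and $\theta^*$ is the Shintani lift divided by a complex period. The primes $2$ and $3$, excluded in \cite{Par}, are allowed.

In section 1, we recall overconvergent modular symbols, the eigencurve $\cC$ built from them, and the specialization maps at arithmetic weights.

In section 2, we regard the Shintani cycles as global sections $b_Q$ of the dual $\cM^\vee$ of the sheaf of modular symbols. They lie in a subsheaf $\cL$, which consists of the functionals that are classical at each arithmetic weight. The main result of the section (Theorem \ref{generate}) says that they generate $\cL$ at every non-Eisenstein point, classical or not.

In section 3, we prove that $\cL$ is invertible at every classical cuspidal point and that its fibre there is dual to the classical eigenline (Theorem \ref{free}). The main theorem (Theorem \ref{main}) follows by applying a generic homomorphism $\cL\to\cO_\cC$. An eigensymbol is instead a homomorphism $\cM^\vee\to\cO_\cC$, and the distinction matters. At a critical point of ramification index $e\geq 2$ we find $\cL=\varpi^{e-1}\cM^\vee$, with $\varpi$ a local parameter. So the lifting of any eigensymbol vanishes there, although the classical lift need not (Example \ref{example}).

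Several other interpolation results are known. For ordinary families, see Hida \cite{Hi}, Longo--Nicole \cite{LN} and Casazza--de Vera-Piquero \cite{CV}. Makiyama \cite{Mak} interpolates the $D$-th Shintani lifting along a Coleman family. Ramsey constructed the half-integral weight eigencurve and the Shimura lifting on it \cite{Ram1,Ram2}. For odd square-free $N$ he interpolates square roots of ratios of central values by meromorphic functions, at the points of non-critical slope outside a discrete set \cite{Ram3}. The idea of treating Fourier coefficients as sections of a dual sheaf is taken from that paper.

At critical points the closest work is Bella\"iche's \cite{Bel1}. Our Proposition \ref{smooth} is his smoothness theorem, whose argument he credits to Chenevier. We include a proof because we need characters of arbitrary conductor at $p$. His Selmer group hypothesis is now a theorem of Newton and Thorne \cite{NT}. The exponent $e-1$ also appears in his secondary $p$-adic $L$-functions.

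\section{Modular symbols over the eigencurve}

Fix a prime $p$, an integer $N\geq1$ prime to $p$, and an isomorphism $\mathbb C\cong\overline{\bQ}_p$. Put $\Gamma=\Gamma_0(Np)$ and $\bZ_{p,N}^\times=\bZ_p^\times\times(\bZ/N\bZ)^\times$. Let $\cX$ be the rigid space over $\bQ_p$ of continuous characters of $\bZ_{p,N}^\times$. Points are $\overline{\bQ}_p$-valued. When working near a point we extend scalars to a sufficiently large finite extension $K$ of $\bQ_p$.

A weight $\kappa$ has \emph{signature} $(k,\chi)$ if $\kappa(g)=\chi(g)g_p^k$, with $k\in\bZ$ and $\chi$ of finite order. It is \emph{arithmetic} if moreover $k\geq0$. In that case $m$ always denotes the least positive integer such that $\chi$ is defined modulo $Np^m$.

\subsection{Overconvergent modular symbols and the eigencurve}

Let $B\subset\cX$ be a connected affinoid subdomain or a point, with ring $A(B)$ and character $\kappa_B$. Let $\cA_B$ be the module of locally analytic functions $\bZ_p\to A(B)$, and let $\cD_B$ be its continuous $A(B)$-linear dual. A non-singular integral matrix $\gamma=\mat abcd$ with $Np\mid c$ and $(a,Np)=1$ acts on $\cA_B$ by
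\[
(\gamma F)(z)=\kappa_B(a+cz)^2\,F\Big(\frac{b+dz}{a+cz}\Big).
\]
Here the component of $a+cz$ modulo $N$ is $a$. Because of the square, our objects are the pull-backs of the usual ones along the finite \'etale map $\kappa\mapsto\kappa^2$. These are the metaplectic objects of \cite{St,Par}.

Let $\Delta_0$ be the group of degree zero divisors on $\mathbb P^1(\bQ)$. An element of $\Symb(\cD_B)=H^1_c(\Gamma,\cD_B)$ is a homomorphism $\Phi:\Delta_0\to\cD_B$, written $(D,F)\mapsto\Phi(D,F)$, such that $\Phi(\gamma D,\gamma F)=\Phi(D,F)$ for $\gamma\in\Gamma$. The Hecke operators are given by
\[
(\Phi|T_n)(D,F)=\sum_\alpha\Phi(\alpha D,\alpha F),
\]
where $\alpha$ runs over the usual coset representatives. We write $U_p$ for the operator at $p$. The matrix $\mat100{-1}$ splits symbols into plus and minus parts.

We use the following standard facts, due to Stevens, Buzzard, Chenevier and Bella\"iche. See \cite[\S3]{Bel1}, \cite{Bel2} and \cite{Han}, and see \cite[\S3]{Ram3} for the gluing of duals.

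\smallskip
\noindent\textbf{(F1)} Given $h\geq0$, every weight has arbitrarily small neighbourhoods $B$ over which $\Symb(\cD_B)$ has a slope $\leq h$ decomposition, with $\Symb(\cD_B)^{\leq h}$ finite projective over $A(B)$. All slopes are non-negative. Let $M_{B,h}$ be the minus part of $\Symb(\cD_B)^{\leq h}$, and let $R_{B,h}\subset\mathrm{End}(M_{B,h})$ be the $A(B)$-algebra generated by all the $T_n$. The affinoids $\Sp R_{B,h}$ glue to a rigid curve $\cC$, which is finite over $\cX\times\mathbb G_m$. The modules $M_{B,h}^\vee=\Hom_{A(B)}(M_{B,h},A(B))$ glue to a coherent sheaf $\cM^\vee$ on $\cC$.

\smallskip
\noindent\textbf{(F2)} Using both signs, but only the operators $U_p$ and $T_\ell$ for $\ell\nmid Np$, one obtains a reduced equidimensional curve $\cE$ and a map $\cC\to\cE$. Each point $x$ of $\cE$ carries a semisimple two-dimensional representation $V_x$ of $G_\bQ$. A geometric Frobenius at $\ell\nmid Np$ has trace $a_\ell(x)$, the eigenvalue of $T_\ell$, and determinant $\ell\kappa(\ell)^2$, where $\kappa$ is the weight of $x$. We call $x$, and any point of $\cC$ above it, \emph{non-Eisenstein} if $V_x$ is absolutely irreducible. On a small neighbourhood $\Sp S$ of such a point, these representations are absolutely irreducible and are the fibres of a continuous representation $V_S$, free of rank two over $S$.

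\smallskip
\noindent\textbf{(F3)} A point of $\cE$ of signature $(k,\chi)$, with $k\in\bZ$, has a basis of affinoid neighbourhoods in which the following points are Zariski dense: those of signature $(k',\chi)$ and slope $<k'$. They come from classical eigenforms of weight $2k'+2$. We call them \emph{small slope points}.

\begin{lem}\label{basechange}
Let $\kappa\in B$, and let $u\in A(B)$ generate its ideal.
\begin{enumerate}
\item If $\kappa^2\neq1$, then $H^2_c(\Gamma,\cD_\kappa)=0$.
\item The map $\Symb(\cD_B)^{\leq h}/u\to\Symb(\cD_\kappa)^{\leq h}$ is injective. It is bijective if $\kappa^2\ne1$. In general its cokernel is killed by $T_\ell-1-\ell$ for all $\ell\nmid Np$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H^2_c(\Gamma,\cD_B)$ is the module of coinvariants $(\cD_B)_\Gamma$. The Amice transform identifies $\cD_B$ with the functions on $B\times\{|T|<1\}$, and $\mat1101$ acts as $1+T$. Hence $(\cD_B)_\Gamma$ is a quotient of $A(B)$, through the total mass. Its fibre $(\cD_\kappa)_\Gamma$ is non-zero only if the constant function $1$ is $\Gamma$-invariant, that is, only if $\kappa^2=1$. In that case $T_\ell$ acts on the fibre by $1+\ell$. Since $(\cD_B)_\Gamma$ is cyclic, the same two assertions hold for its $u$-torsion. Now use the cohomology sequence of $0\to\cD_B\xrightarrow{u}\cD_B\to\cD_\kappa\to0$.
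\end{proof}

\subsection{Specialization at arithmetic weights}

Let $\kappa$ be arithmetic of signature $(k,\chi)$. Let $P\subset\cA_\kappa$ be the space of polynomials of degree $\leq2k$, and let $\cP$ be the space of functions which are locally such polynomials. Then $P$ is stable under $\Gamma_0(Np^m)$ and $\cP$ is stable under $\Gamma$. Restriction to $P$ gives a Hecke-equivariant map, compatible with signs,
\[
\spe:\Symb(\cD_\kappa)\longrightarrow W_\kappa:=H^1_c(\Gamma_0(Np^m),P^*).
\]
We need Stevens' control theorem in the following form.

\begin{lem}\label{control}
Put $d=2k+1$, and let $\kappa'$ be the weight of signature $(-k-1,\chi)$.
\begin{enumerate}
\item Let $\Phi\in\Symb(\cD_\kappa)^{\leq h}$. If $\spe(\Phi)=0$, then all values of $\Phi$ kill $\cP$. If all values of $\Phi$ kill every polynomial, then $\Phi=0$. The latter assertion holds for non-arithmetic $\kappa$ too.
\item The map $\spe:\Symb(\cD_\kappa)^{\leq h}\to W_\kappa^{\leq h}$ is surjective. Its kernel is $\Symb(\cD_{\kappa'})^{\leq h-d}$, with $T_n$ acting as $n^dT_n$. In particular it is bijective if $h<d$.
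\end{enumerate}
\end{lem}

\begin{proof}
The operator $U_p^r$ is given by the matrices $\alpha_j=\mat1j0{p^r}$ with $0\leq j<p^r$, and $(\alpha_jF)(z)=F(j+p^rz)$. For large $r$ this function is a convergent power series on $\bZ_p$, and it lies in $P$ if $F\in\cP$. For any $r_0$, a symbol $\Phi$ of slope $\le h$ is a linear combination of the $\Phi|U_p^r$ with $r\geq r_0$. This proves (1).

The operator $\partial=(d/dz)^{2k+1}:\cA_\kappa\to\cA_{\kappa'}$ is surjective with kernel $\cP$, and $\partial(\alpha F)=\det(\alpha)^{2k+1}\alpha(\partial F)$. So we have an exact sequence
\[
0\to\cD_{\kappa'}\to\cD_\kappa\to\cP^*\to0.
\]
Together with (1), it gives the description of the kernel. Now let $\phi\in W_\kappa^{\leq h}$. For $F\in\cP$ and $r$ large, put
\[
\tilde\phi(D,F)=\sum_j(\phi|U_p^{-r})(\alpha_jD,\alpha_jF).
\]
This is independent of $r$ and extends $\phi$. It is $\Gamma$-invariant, because for $\gamma\in\Gamma$ we have $\alpha_j\gamma\in\Gamma_0(Np^{r+1})\alpha_{j'}$ for a permutation $j\mapsto j'$. By Lemma \ref{basechange}(1) applied to $\kappa'$, it lifts to $\Symb(\cD_\kappa)$. The slope $\leq h$ component of a lift specializes to $\phi$.
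\end{proof}

Let $f\in S_{2k+2}(\Gamma_0(Np^m),\chi^2)$ be a normalized eigenform for all the $T_n$, with $a_p(f)\neq0$. By the Eichler--Shimura isomorphism, the non-Eisenstein part of $W_\kappa^-$ is isomorphic to this space of cusp forms as a Hecke module. Hence the $f$-eigenspace of $W_\kappa^-$ is a line. It is spanned by the minus part $\phi_f$ of the symbol
\[
(D,F)\longmapsto\frac1{\Omega_f^-}\int_Df(\tau)F(-\tau)\,d\tau,
\]
where $\Omega_f^-\in\mathbb C^\times$ is a period, fixed so that $\phi_f$ is algebraic. By Lemmas \ref{basechange} and \ref{control}, the pair $(\kappa,f)$ defines a point $x$ of $\cC$.

\begin{defn}
The points so obtained are the \emph{classical points} of $\cC$, and we write $f=f_x$. A classical point $x$ is \emph{critical} if $\spe$ is not injective on the generalized $x$-eigenspace of $\Symb(\cD_\kappa)^-$.
\end{defn}

Thus classical always means cuspidal, as the Shintani lifting requires. There are countably many classical points, and they are non-Eisenstein.

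\section{Overconvergent Shintani cycles}

\subsection{The classical lifting}

Let $\epsilon=1$ if $Np$ is odd and $\epsilon=2$ otherwise. For $m\geq1$, let $\cF_{Np^m}$ be the set of integral forms $Q=[a,b,c]=aX^2+bXY+cY^2$ such that
\[
\disc Q>0,\qquad(a,Np)=1,\qquad\epsilon Np^m\mid b,\qquad Np^m\mid c.
\]
Matrices act by $(\gamma Q)(X,Y)=Q((X,Y)\gamma)$, and $\Gamma_0(Np^m)$ preserves $\cF_{Np^m}$. For $Q\in\cF_{Np}$ put
\[
n(Q)=\frac{\disc Q}{\epsilon^2Np}.
\]
This is a positive integer, and it is divisible by $p^{m-1}$ if $Q\in\cF_{Np^m}$.

The \emph{roots} of $Q$ are the zeros of $Q(1,-\tau)$ in $\mathbb P^1(\mathbb R)$. Orient the geodesic between them from $(b+\sqrt{\disc Q})/2c$ to $(b-\sqrt{\disc Q})/2c$, passing to the limit if $c=0$. This rule is equivariant for $GL_2^+(\mathbb R)$. If $\disc Q$ is a square, we call $Q$ \emph{split} and let $D_Q\in\Delta_0$ be the boundary of the geodesic. Otherwise the stabilizer of $Q$ in $\Gamma/\{\pm1\}$ is infinite cyclic. We let $\gamma_Q$ be the generator which translates in the positive direction, and put $D_Q=\{\gamma_Qs\}-\{s\}$ for any cusp $s$.

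\begin{lem}\label{forms}
Let $Q\in\cF_{Np}$.
\begin{enumerate}
\item If $p^{m-1}\mid n(Q)$, there is exactly one coset $\rho\Gamma_0(Np^m)\subset\Gamma$ with $\rho^{-1}Q\in\cF_{Np^m}$. Hence $\Gamma_0(Np^m)\backslash\cF_{Np^m}$ is in bijection with $\Gamma\backslash\{Q\in\cF_{Np}:p^{m-1}\mid n(Q)\}$, and a form in $\cF_{Np^m}$ has the same stabilizer in both groups.
\item If $p^2\mid n(Q)$, there is exactly one coset $\alpha\Gamma\subset\Gamma\mat100p\Gamma$ with $\alpha^{-1}Q\in\cF_{Np}$.
\end{enumerate}
\end{lem}

\begin{proof}
The cosets in (1) are represented by $\rho_t=\mat10{Npt}1$ with $t$ modulo $p^{m-1}$. We have $\rho_t^{-1}Q=[a,b_t,c_t]$ with $b_t=b-2aNpt$. As $2a/\epsilon$ is a $p$-adic unit, exactly one $t$ gives $\epsilon Np^m\mid b_t$. For this $t$, the identity
\begin{equation}\label{disc}
(4/\epsilon^2)\,a\,c_t=(b_t/\epsilon)^2-Np\,n(Q)
\end{equation}
shows that $p^m\mid c_t$. This proves (1).

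The cosets in (2) are represented by $\alpha=\rho_t\mat100p$ with $t$ modulo $p$, and $\alpha^{-1}Q=[a,b_t/p,c_t/p^2]$. Exactly one $t$ gives $\epsilon Np^2\mid b_t$, and then $p^3\mid c_t$ by \eqref{disc}.
\end{proof}

For $f\in S_{2k+2}(\Gamma_0(Np^m),\chi^2)$, the Shintani lift is
\[
\theta_{k,\chi}(f)=\sum_{Q=[a,b,c]\in\Gamma_0(Np^m)\backslash\cF_{Np^m}}\chi(a)\Big(\int_{D_Q}f(\tau)Q(1,-\tau)^kd\tau\Big)q^{n(Q)/p^{m-1}}.
\]
Shintani \cite[Theorem 2]{Shn} proved that
\begin{equation}\label{shintani}
\theta_{k,\chi}(f)\in S_{k+\frac32}\Big(\Gamma_0(4Np^m),\ \chi\cdot\Big(\frac{(-1)^{k+1}Np^m}{\cdot}\Big)\Big).
\end{equation}
Only the minus part of the symbol of $f$ contributes to the sum \cite[Proposition 4.3.3]{St}. So for an eigenform $f$ as in section 1,
\begin{equation}\label{algebraic}
\theta^*_{k,\chi}(f):=\frac{\theta_{k,\chi}(f)}{\Omega_f^-}=\sum_{Q\in\Gamma_0(Np^m)\backslash\cF_{Np^m}}\chi(a)\,\phi_f\big(D_Q,Q(1,z)^k\big)\,q^{n(Q)/p^{m-1}}.
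\end{equation}
On $q$-expansions we put $(\sum c_nq^n)|T_p=\sum c_{pn}q^n$. This operator preserves the level $4Np^m$ and multiplies the character by $(\frac p\cdot)$ \cite[Proposition 1.5]{Shm}.

\subsection{The sheaf of Shintani cycles}

For $Q=[a,b,c]\in\cF_{Np}$ define $F_Q\in\cA_B$ by $F_Q(z)=\kappa_B(a+bz+cz^2)$. Then $\gamma F_Q=F_{\gamma Q}$. As in \cite{St,Par}, put
\[
b_Q(\Phi)=\Phi(D_Q,F_Q),\qquad b_n=\sum_{Q\in\Gamma\backslash\cF_{Np},\ n(Q)=n}b_Q.
\]
The functional $b_Q$ depends only on the $\Gamma$-class of $Q$, and the sum is finite. By restriction to the modules $M_{B,h}$, both define global sections of $\cM^\vee$. The next lemma is in \cite{Par} for $p\geq5$.

\begin{lem}\label{Up}
We have $b_{np^2}=U_p\,b_n$ for all $n\geq 1$.
\end{lem}

\begin{proof}
By definition, $b_n(\Phi|U_p)$ is the sum of the terms $\Phi(\alpha D_Q,F_{\alpha Q})$. Here $Q$ runs over the classes with $n(Q)=n$, and $\Gamma\alpha$ runs over the cosets in $\Gamma\mat100p\Gamma$. For each $Q$, group the cosets into orbits under the stabilizer $\Gamma_Q$. By Lemma \ref{forms}(2), the rule $Q'=\alpha Q$ gives a bijection from the set of all these orbits to the set of classes with $n(Q')=np^2$, and $\Gamma_{Q'}=\Gamma\cap\alpha\Gamma_Q\alpha^{-1}$.

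If $Q$ is split, an orbit has one element and contributes $b_{Q'}(\Phi)$. Otherwise, for an orbit of length $r$ we have $\gamma_{Q'}=\alpha\gamma_Q^r\alpha^{-1}$. The orbit contributes $\sum_{0\le i<r}\Phi(\alpha\gamma_Q^iD_Q,F_{Q'})$, which telescopes to $b_{Q'}(\Phi)$.
\end{proof}

\begin{defn}
Let $L_{B,h}$ be the submodule of those $b\in M_{B,h}^\vee$ whose reduction at each arithmetic weight $\kappa\in B$ vanishes on the kernel of $\spe:M_{B,h}\otimes_{A(B),\kappa}K\to W_\kappa$. Let $\cL\subset\cM^\vee$ be the resulting subsheaf.
\end{defn}

By Lemma \ref{control}(2), the condition is empty except at the finitely many arithmetic weights in $B$ with $2k+1\leq h$. So $\cL$ is the kernel of a map from $\cM^\vee$ to a skyscraper sheaf with locally finite support, and it is coherent. At an arithmetic weight we have $F_Q\in\cP$. Lemma \ref{control}(1) therefore gives
\[
b_Q\in H^0(\cC,\cL)\qquad\text{for all }Q\in\cF_{Np}.
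\]

We shall use the following local description. Let $x\in\cC$ have weight $\kappa$ and slope $\leq h$. Choose $B\ni\kappa$ so small that it contains no arithmetic weight with $2k+1\leq h$ other than possibly $\kappa$. Write $A=A(B)$, $M=M_{B,h}$, $L=L_{B,h}$, and let $u\in A$ generate the ideal of $\kappa$. Put $M_0=\ker(\spe:M\to W_\kappa)$ if $\kappa$ is arithmetic, and $M_0=uM$ otherwise. Since $uM\subset M_0\subset M$, we have
\begin{equation}\label{localL}
L=\{b\in M^\vee:b(M_0)\subset uA\}=\Hom_A(M_0,uA).
\end{equation}

\subsection{The common zeros of the cycles}

The cycles vanish no more than is forced by their lying in $\cL$.

\begin{thm}\label{generate}
At every non-Eisenstein point $x$ of $\cC$, the sections $b_Q$ generate the stalk of $\cL$. The split forms $Q$ already suffice.
\end{thm}

\begin{proof}
By \eqref{localL}, the pairing $(b,\Phi)\mapsto(b(\Phi)/u)(\kappa)$ between $L/uL$ and $M_0/uM_0$ is perfect. Suppose that the assertion fails. By Nakayama's lemma there is $\Phi\in M_0\setminus uM_0$ such that $\fm_x\Phi\subset uM_0$ and $b_Q(\Phi)\in u^2A$ for all split $Q$.

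Every element of $M_0$ takes values in $uA$ on the pairs $(D,F_Q)$, by Lemma \ref{control}(1). So we may define
\[
\langle D,Q\rangle=\big(\Phi(D,F_Q)/u\big)(\kappa)\in K\qquad(D\in\Delta_0,\ Q\in\cF_{Np}).
\]
This is $\Gamma$-invariant and additive in $D$, and it has three further properties.
\begin{enumerate}
\item[(a)] $\langle D_Q,Q\rangle=0$ if $Q$ is split.
\item[(b)] $\sum_\alpha\langle\alpha D,\alpha Q\rangle=a_\ell(x)\langle D,Q\rangle$, where $\alpha$ runs over representatives for $T_\ell$, $\ell\nmid Np$.
\item[(c)] Put $n_j=2Np^j$. If $Q'\equiv Q\pmod{n_j}$, then $\langle D,Q'\rangle=\langle D,Q\rangle+o(1)$ as $j\to\infty$, uniformly in $D$ and $Q'$.
\end{enumerate}
For (c), note that for large $r$ all the $F_Q$ lie in the Banach module of functions analytic on the cosets of $p^r\bZ_p$. There $F_{Q'}-F_Q$ tends to $0$, and $\Gamma$ acts by isometries. As $\Delta_0$ is a finitely generated $\bZ[\Gamma]$-module, the functionals $\Phi(D,\cdot)$ are uniformly bounded on this module.

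\emph{Step 1: $\langle D,Q\rangle=0$ for every $D$ and every split $Q$.} Write $Q=\lambda\lambda'$, where $\lambda,\lambda'$ are integral linear forms with roots $s,s'$. Let $\gamma$ lie in the principal congruence subgroup $\Gamma(n_j)$; all estimates below are uniform in $\gamma$. For large $j$, the form $Q'=(\gamma\lambda)\lambda'$ is a split element of $\cF_{Np}$. It is congruent to $Q$ modulo $n_j$ and has roots $\gamma s,s'$. By (a) and (c),
\[
\langle\{\gamma s\}-\{s\},Q\rangle=\langle\{\gamma s\}-\{s'\},Q\rangle=\langle\{\gamma s\}-\{s'\},Q'\rangle+o(1)=o(1).
\]
We also have $\langle\gamma D,Q\rangle=\langle D,\gamma^{-1}Q\rangle=\langle D,Q\rangle+o(1)$. Taking $D=\{s_0\}-\{s\}$, we get
\begin{equation}\label{small}
\langle\{\gamma s_0\}-\{s_0\},Q\rangle=o(1)\qquad\text{for every cusp }s_0.
\end{equation}

We now argue as in the Manin--Drinfeld theorem. Let $\ell\equiv1\pmod{n_j}$ be prime. The representatives $\mat1{in_j}0\ell$, for $0\leq i<\ell$, and $\mat\ell001$ of $T_\ell$ are congruent to $1$ modulo $n_j$. So each of them moves every cusp within its $\Gamma(n_j)$-orbit. By (c) and \eqref{small}, each term on the left of (b) is $\langle D,Q\rangle+o(1)$. The ultrametric inequality gives
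\[
(a_\ell(x)-1-\ell)\,\langle D,Q\rangle=o(1).
\]
Since $V_x$ is absolutely irreducible, its restriction to $\mathrm{Gal}(\overline\bQ/\bQ^{\mathrm{ab}})$ is semisimple and non-trivial. So some $g$ in this group has trace different from $2$. By Chebotarev's theorem there are primes $\ell_j\equiv1\pmod{n_j}$ with $a_{\ell_j}(x)\to\mathrm{tr}(g)$. As $1+\ell_j\to2$, Step 1 follows.

\emph{Step 2: $\Phi\in uM_0$.} By Step 1, $\Phi(D,F_Q)\in u^2A$ for all $D$ and all forms
\[
Q=(X+\mu Y)(X+\mu'Y),\qquad\mu,\mu'\in2Np\bZ,\quad\mu\neq\mu'.
\]
Let $w\in A$ be the derivative of $\kappa_B$ at $1$. For $\mu'=0$ and $\mu$ small $p$-adically, $F_Q=\sum_i\binom wi\mu^iz^i$. Letting $\mu$ vary, we obtain
\[
\binom wi\,\Phi(D,z^i)\in u^2A\qquad\text{for all }i\geq 0\text{ and all }D.
\]

Suppose that $\kappa$ is not arithmetic. Then $w(\kappa)\notin\bZ_{\geq0}$, so no $\binom wi$ vanishes at $\kappa$. The reduction of $\Phi/u\in M$ thus kills all polynomials. Lemmas \ref{basechange} and \ref{control}(1) give $\Phi\in u^2M=uM_0$.

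Suppose that $\kappa$ is arithmetic. The map $w:B\to\mathbb A^1$ is \'etale, so $\binom wi$ has at most a simple zero at $\kappa$. The same lemmas now give $\Phi=u\Phi'$ with $\Phi'\in M$. The reduction of $\Phi'$ kills $(1+\mu z)^k(1+\mu'z)^k$ for all $\mu\neq\mu'$ in $2Np^m\bZ$. By Zariski density the span of these polynomials contains every $(1+\mu z)^{2k}$, so it is $P$. Hence $\Phi'\in M_0$.

In both cases $\Phi\in uM_0$, which is a contradiction.
\end{proof}

\section{Classical points of the eigencurve and the global family}

\subsection{The eigencurve at a critical point}

We normalize local class field theory so that $p$ corresponds to a geometric Frobenius. The cyclotomic character is then the character $z|z|$ of $\bQ_p^\times$, and we give it Sen weight $1$. Let $\cR$ be the Robba ring and $t\in\cR$ the usual logarithm, so that $\cR(z^i)=t^i\cR$. We write $\bD(V)$ for the $(\varphi,\Gamma)$-module of $V|_{G_{\bQ_p}}$. For a character $\mu$ of $\bQ_p^\times$, the space $H^0(\cR(\mu))$ is a line if $\mu=z^{-i}$ with $i\geq0$, and is zero otherwise \cite[\S6.2]{KPX}.

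Let $\delta$ be the unramified character of $\bQ_p^\times$, valued in $\cO(\cE)^\times$, with $\delta(p)=U_p$. A tangent vector $v$ at a non-Eisenstein point of $\cE$ gives deformations $V_v$ and $\delta_v$ over $K[\xi]/(\xi^2)$. The following lemma is a form of Kisin's continuation of crystalline periods \cite{Kis}.

\begin{lem}\label{periods}
Let $y\in\cE$ be non-Eisenstein of signature $(k,\chi)$, with $k\in\bZ$, and let $v$ be a tangent vector at $y$.
\begin{enumerate}
\item The Sen operator of $V_v$ has determinant zero.
\item The space $H^0(\bD(V_y)(\delta_y^{-1}))$ is non-zero. If it is a line, then $H^0(\bD(V_v)(\delta_v^{-1}))$ maps onto it.
\end{enumerate}
\end{lem}

\begin{proof}
Take a small neighbourhood $\Sp S$ of $y$ as in (F2) and (F3). At a small slope point $y'$, the Sen weights are $0$ and $-2k'-1$. By local-global compatibility \cite{Sai}, $a_p(y')$ is an eigenvalue of $\varphi$ on $D_{\mathrm{cris}}(V_{y'})$. As the weights are non-positive, this means that $H^0(\bD(V_{y'})(\delta_{y'}^{-1}))\neq0$. The small slope points are dense and $S$ is reduced, so (1) follows.

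By \cite[Theorems 4.4.3 and 4.4.5]{KPX}, the cohomology of $\bD(V_S)(\delta^{-1})$ is computed by a complex $C^0\to C^1\to C^2$ of finite projective $S$-modules, compatibly with base change. After shrinking, we may assume that the terms are free and that the differentials vanish at $y$. The rank of $C^0$ is then the dimension of $H^0$ at $y$. It is non-zero, because $H^0\neq0$ at the points $y'$. If it is one, then $C^0\to C^1$ vanishes at all the $y'$, and hence is zero. This proves (2).
\end{proof}

We also use the following theorem of Newton and Thorne \cite[Theorem 5.4]{NT}. Let $f$ be a cuspidal newform of weight at least $2$. Assume that $f$ has no CM, or has CM by a field not contained in $\bQ(\zeta_{p^\infty})$. Then $H^1_f(\bQ,\ad^0V_f)=0$. As $H^1_f(\bQ,K)=0$, the same then holds for $\ad V_f$.

\begin{prop}\label{smooth}
Let $x\in\cC$ be a critical classical point of signature $(k,\chi)$. Then its slope is $d=2k+1$, and $\cE$ is smooth at the image of $x$.
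\end{prop}

\begin{proof}
Write $V=V_x$. By Lemmas \ref{control}(2) and \ref{basechange}, there is a point $y\in\cE$ of weight $\kappa'$ with $a_\ell(y)=\ell^{-d}a_\ell(x)$ for all $\ell\nmid N$, including $\ell=p$. So the slope of $x$ is at least $d$. A classical eigenform of weight $d+1$ and finite slope has slope at most $d$, so equality holds. In particular $\eta_2:=\delta_xz^{-d}$ is unitary, and we view it as a character of $G_{\bQ_p}$.

We have $V_y=V(d)$ and $\delta_y=\delta_x|z|^d$. Lemma \ref{periods}(2) at $y$ thus gives a non-zero map $\cR(\eta_2)\to\bD(V)$, that is, an embedding $\eta_2\subset V|_{G_{\bQ_p}}$. The quotient $\eta_1$ has Sen weight $0$. The de Rham character $\eta_2\eta_1^{-1}$ has weight $-d<0$. Local duality and the formulas of Bloch and Kato \cite[\S3]{BK} give
\begin{equation}\label{BK}
\dim H^1(\bQ_p,\eta_2\eta_1^{-1})=1,\quad H^1_g(\bQ_p,\eta_2\eta_1^{-1})=0,\quad H^1_g(\bQ_p,\eta_1\eta_2^{-1})=H^1(\bQ_p,\eta_1\eta_2^{-1}).
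\end{equation}
Since $V$ is de Rham, it follows that $V|_{G_{\bQ_p}}=\eta_1\oplus\eta_2$.

Let $v$ be a tangent vector to $\cE$ at the image of $x$. Let $c\in H^1(\bQ,\ad V)$ be the class of $V_v$, and let $c_{ij}\in H^1(\bQ_p,\eta_i\eta_j^{-1})$ be the components of its restriction at $p$. Write $\delta_v=\delta_x(1+\xi\nu)$, where $\nu\in H^1(\bQ_p,K)=H^1(\cR)$ is unramified. We claim that $c_{11}$ and $c_{22}$ are unramified.

The Sen weights of $V_v$ are $\xi c_{11}'(1)$ and $-d+\xi c_{22}'(1)$, where we view $c_{ii}$ as a homomorphism $\bQ_p^\times\to K$. Lemma \ref{periods}(1) gives $c_{11}'(1)=0$, so $c_{11}$ is unramified. Next,
\[
\bD(V)(\delta_x^{-1})=\cR(\eta_1\delta_x^{-1})\oplus t^{-d}\cR.
\]
The character $\eta_1\delta_x^{-1}$ has weight $0$ and is not unitary. So $H^0$ of this module is the line spanned by $(0,1)$. By Lemma \ref{periods}(2), this vector lifts to the deformation, and hence its cup product with $c-\nu\cdot\mathrm{id}$ is zero. The second component of the cup product is the image of $c_{22}-\nu$ under $H^1(\cR)\to H^1(t^{-d}\cR)$. This map is injective because $H^0(t^{-d}\cR/\cR)=0$. Indeed, the infinitesimal generator of the cyclotomic action acts on the graded pieces of $t^{-d}\cR/\cR$ by $-1,\dots,-d$. Thus $c_{22}=\nu$, and the claim is proved.

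Suppose now that $c_{21}=0$. By the claim and \eqref{BK}, the restriction of $c$ at $p$ lies in $H^1_g$. The local components of a cuspidal representation of $GL_2$ are generic. So for $\ad V$ we have $H^1_g=H^1_f$ at $p$, and $H^1=H^1_f$ at every other prime \cite[\S1]{NT}. Hence $c\in H^1_f(\bQ,\ad V)$.

If $f_x$ has CM by $E$, then twisting by the quadratic character of $E$ preserves $\{\eta_1,\eta_2\}$. It fixes each $\eta_i$, since their weights differ. So $p$ splits in $E$, and $E\not\subset\bQ(\zeta_{p^\infty})$. The theorem of Newton and Thorne therefore applies in all cases, and $c=0$. It follows that the $T_\ell$ and the weight are constant along $v$, by (F2). So is $U_p$, since $\nu=c_{22}=0$. Thus $v=0$.

We have shown that $v\mapsto c_{21}$ embeds the tangent space into a line. As $\cE$ is a curve, it is smooth at this point.
\end{proof}

\subsection{The sheaf $\cL$ at a classical point}

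Let $x$ be a classical point, and keep the notation of \eqref{localL}. By Lemmas \ref{basechange} and \ref{control}, there is $\Phi\in M$ with $\spe(\Phi)=\phi_{f_x}$. Define
\[
\ev_x:L\to K,\qquad \ev_x(b)=b(\Phi)(\kappa).
\]
By \eqref{localL}, this does not depend on the choice of $\Phi$. It is non-zero, since every functional on $M/M_0$ lifts to an element of $L$. It kills $\fm_xL$, because $\phi_{f_x}$ is an eigenvector. For $Q=[a,b,c]\in\cF_{Np^m}$, the function $F_Q$ specializes to $\chi(a)Q(1,z)^k\in P$. Hence
\begin{equation}\label{ev}
\ev_x(b_Q)=\chi(a)\,\phi_{f_x}\big(D_Q,Q(1,z)^k\big).
\end{equation}

\begin{thm}\label{free}
At every classical point $x$, the stalk $\cL_x$ is free of rank one over $\cO_{\cC,x}$, and $\ev_x$ identifies its fibre with $K$. Moreover:
\begin{enumerate}
\item If $x$ is not critical, then $\cL_x=\cM_x^\vee$.
\item If $x$ is critical, then $\cL_x=\varpi^{e-1}\cM^\vee_x$. Here $\varpi$ is a local parameter of $\cE$ at the image of $x$, and $e$ is the ramification index of $\cE\to\cX$ there. We have $e\geq2$.
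\end{enumerate}
\end{thm}

\begin{proof}
The fibre of $\cM^\vee$ at $x$ is dual to the eigenspace $(M/uM)[\fm_x]$, and $\cO_{\cC,x}$ acts faithfully on $\cM_x^\vee$. So if this eigenspace is a line, then $\cM_x^\vee$ is free of rank one. Given (1) and (2), the same is then true of $\cL_x$, since $\varpi$ divides $u$ and so is not a zero divisor. The non-zero map $\ev_x$ is then an isomorphism on the fibre. It thus suffices to prove (1), (2), and that $(M/uM)[\fm_x]$ is a line.

If $x$ is not critical, then $\spe$ identifies the generalized $x$-eigenspaces of $M/uM$ and $W_\kappa^-$. This gives (1), and the eigenspace is $K\phi_{f_x}$.

Let $x$ be critical. Let $S$ be the completed local ring of $\cE$ at the image of $x$. By Proposition \ref{smooth}, it is a discrete valuation ring, and $uS=\varpi^eS$. We denote completion at this point of $\cE$ by a superscript $\circ$. The module $M^\circ$ has no $u$-torsion, so it is free over $S$, say of rank $r$.

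For a point $y\in\cE$ which comes from a cusp form, let $N_y$ be the prime-to-$p$ level of its newform. Let $\sigma_0$ denote the number of divisors. Suppose that $y$ has signature $(k',\chi)$ and slope different from $k'+\frac12$. Then $a_p(y)$ is a simple root of the Hecke polynomial at $p$. By the theory of newforms, the generalized $y$-eigenspace in the classical minus symbols is then an eigenspace, of dimension $\sigma_0(N/N_y)$.

This applies to the image of $x$, whose slope is $2k+1$. So $W^\circ:=(W_\kappa^-)^\circ$ is killed by $\varpi$, and we get a surjection
\begin{equation}\label{surj}
\spe:M^\circ/\varpi M^\circ\longrightarrow W^\circ,\qquad\dim W^\circ=\sigma_0(N/N_x).
\end{equation}
It also applies to a small slope point $y$ close to $x$. The fibre of $M$ at $y$ has dimension $r$, and it is classical by Lemmas \ref{basechange} and \ref{control}(2). Hence $r=\sigma_0(N/N_y)$.

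By \cite{Car}, $N_y$ is the prime-to-$p$ Artin conductor of $V_y$. Let $\ell\mid N$. In the family of (F2), wild inertia at $\ell$ acts through a finite group, so the Swan conductor is locally constant. The dimension of the inertia invariants is upper semicontinuous. Hence $N_x\mid N_y$ for $y$ close to $x$. It follows that $r\leq\sigma_0(N/N_x)$, and so \eqref{surj} is an isomorphism.

Thus $M_0^\circ=\varpi M^\circ$. By \eqref{localL},
\[
L^\circ=u\varpi^{-1}(M^\vee)^\circ=\varpi^{e-1}(M^\vee)^\circ.
\]
As $x$ is critical, $M_0^\circ\neq uM^\circ$, so $e\geq2$. This proves (2). Finally, we have isomorphisms
\[
(M^\circ/uM^\circ)[\varpi]=\varpi^{e-1}M^\circ/\varpi^eM^\circ\cong M^\circ/\varpi M^\circ\cong W^\circ,
\]
which commute with all the $T_n$. Therefore $(M/uM)[\fm_x]\cong W^\circ[\fm_x]=K\phi_{f_x}$.
\end{proof}

\subsection{The global family of half-integral weight forms}

We can now state and prove the main theorem.

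\begin{thm}\label{main}
Let $p$ be any prime, and let $N\geq1$ be prime to $p$. There are functions $\beta_Q\in\cO(\cC)$, for $Q\in\Gamma\backslash\cF_{Np}$, and periods $\Omega_x\in\overline\bQ_p$, for the classical points $x$ of $\cC$, such that the formal $q$-expansion
\[
\Theta=\sum_{Q\in\Gamma\backslash\cF_{Np}}\beta_Q\,q^{n(Q)}\in\cO(\cC)[[q]]
\]
has the following properties at every classical point $x$. Let $(k,\chi)$ be the signature of $x$.
\begin{enumerate}
\item $\Omega_x\neq0$.
\item $\Theta(x)\in S_{k+\frac32}(\Gamma_0(4Np^m),\chi^*)$, where $\chi^*=\chi\cdot\big(\frac{(-1)^{k+1}Np}{\cdot}\big)$.
\item We have
\[
\Theta(x)\,|\,T_p^{m-1}=\Omega_x\,\theta^*_{k,\chi}(f_x),\qquad\Theta(x)=\Omega_x\,a_p(x)^{1-m}\,\theta^*_{k,\chi}(f_x)\,|\,T_p^{m-1}.
\]
In particular $\Theta(x)=0$ if and only if $\theta_{k,\chi}(f_x)=0$.
\item For every $Q=[a,b,c]\in\cF_{Np^m}$ we have $\beta_Q(x)=\Omega_x\,\chi(a)\,\phi_{f_x}(D_Q,Q(1,z)^k)$. The numbers $\beta_Q(x)$, for $Q\in\cF_{Np}$, are not all zero.
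\end{enumerate}
\end{thm}

\begin{proof}
The curve $\cC$ is finite over $\cX\times\mathbb G_m$, so it is quasi-Stein. The global sections of the coherent sheaf $\mathcal{H}om(\cL,\cO_\cC)$ form a Fr\'echet space $H$ over $\bQ_p$. By Kiehl's Theorem A \cite{Kie}, they generate every stalk.

Let $x$ be classical, and let $H_x$ be the set of $\psi\in H$ which induce the zero map on the fibres at $x$. It is a closed subspace of $H$. It is a proper subspace, since $\cL_x$ is free of rank one by Theorem \ref{free}. So $H_x$ is nowhere dense. There are countably many classical points, so by Baire's theorem some $\psi\in H$ lies in no $H_x$.

Put $\beta_Q=\psi(b_Q)$. On the one-dimensional fibre of $\cL$ at a classical point $x$, both $\psi$ and $\ev_x$ are non-zero. So $\psi=\Omega_x\ev_x$ there, with $\Omega_x\neq0$. This gives (1). The formula in (4) is \eqref{ev}, and the last assertion of (4) follows from Theorem \ref{generate}.

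By Lemma \ref{forms}(1), then (4) and \eqref{algebraic},
\[
\Theta(x)\,|\,T_p^{m-1}=\sum_{Q\in\Gamma_0(Np^m)\backslash\cF_{Np^m}}\beta_Q(x)\,q^{n(Q)/p^{m-1}}=\Omega_x\,\theta^*_{k,\chi}(f_x).
\]
We finish as in \cite{St,Par}. Since $\psi$ is $\cO_\cC$-linear, Lemma \ref{Up} gives $\Theta|T_p^2=U_p\cdot\Theta$. Applying $T_p^{m-1}$ to the displayed identity therefore yields the second formula in (3). Part (2) follows from that formula, from \eqref{shintani}, and from the effect of $T_p$ on the character.
\end{proof}

\begin{rmk}
Park's Hecke algebra acts on symbols of both signs. Our $\cC$ is a closed subspace of the corresponding quasi-Stein curve, and it contains all the classical cuspidal points. By Kiehl's Theorem B, the $\beta_Q$ extend to the larger curve. Restricting them to an affinoid recovers the main theorem of \cite{Par}.
\end{rmk}

\begin{rmk}\label{sharp}
An eigensymbol with coefficients in $R_{B,h}$ is an $R_{B,h}$-linear map $M_{B,h}^\vee\to R_{B,h}$. By Theorem \ref{free}(2), its value on every $b_Q$ is divisible by $\varpi^{e-1}$ at a critical point $x$. So its lifting vanishes at $x$. If $\theta_{k,\chi}(f_x)\neq0$, no eigensymbol can give a non-zero period at $x$. The next example shows that this case occurs.
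\end{rmk}

\begin{ex}\label{example}
Let $N=9$ and $p\equiv1\pmod3$. The newform $f=\eta(3\tau)^8\in S_4(\Gamma_0(9))$ has CM by $\bQ(\sqrt{-3})$. Let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$, with $\alpha$ a $p$-adic unit. The form $f_\beta=f(\tau)-\alpha f(p\tau)$ has slope $3$. It defines a point $x$ of signature $(1,\mathbf 1)$, which is critical \cite[Theorem 1 and the remark following it]{Bel1}. We compute the coefficient of $q^p$ in $\theta_{1,\mathbf 1}(f_\beta)$.

The forms which contribute are the $Q_0(X,3Y)$, where $Q_0=[a,b,c]$ has discriminant $p^2$, with $p\nmid a$, $p\mid b$, $p\mid c$, and in addition $3\mid b$. They are taken modulo $\Gamma'=\Gamma_0(p)\cap\pm\Gamma(3)$. Each contributes
\[
\frac13\int_{D_{Q_0}}g(\tau)Q_0(1,-\tau)\,d\tau,\qquad g(\tau)=\eta(\tau)^8-\alpha\,\eta(p\tau)^8.
\]
The form $g$ transforms under $\Gamma_0(p)/\Gamma'\cong PSL_2(\mathbb F_3)$ by a cubic character.

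Without the condition $3\mid b$, the $\Gamma_0(p)$-classes are represented by $X(3jX+pY)$ for $0<j<p$. These forms are congruent to $XY$ modulo $3$. The group $PSL_2(\mathbb F_3)$ acts simply transitively on the twelve forms of discriminant $1$ over $\mathbb F_3$. Exactly two of these have $b=0$, namely $\pm(X^2-Y^2)$. They are exchanged by an involution, on which the cubic character is trivial. So for some cube root of unity $\zeta$, the coefficient is
\[
\frac{2\zeta}3\sum_{j=1}^{p-1}\int_{i\infty}^{3j/p}g(\tau)(3j-p\tau)\,d\tau=\frac{2\zeta}3\,(p-\beta)\Big(1-\frac\alpha{p^2}\Big)\int_0^\infty\eta(iy)^8\,y\,dy.
\]
Here we used $\sum_{j=0}^{p-1}g(3j/p+iy)=p\beta\,g(ipy)$. The right side is non-zero, because $\eta(iy)>0$ and $\alpha,\beta$ have complex absolute value $p^{3/2}$. Thus $\Theta(x)$ is a non-zero cusp form of weight $\frac52$, while the lifting of every eigensymbol vanishes at $x$.
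\end{ex}

\begin{rmk}
Theorem \ref{generate} concerns the individual cycles $b_Q$. It does not exclude cancellation in the sums $b_n$, and we do not determine the zeros of $\Theta$ at non-classical points. Nor do we decide when the classical lifts vanish. By Theorem \ref{main}(3), at classical points the interpolation introduces no zeros beyond theirs.
\end{rmk}

\end{document}
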